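\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainproblem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{\large{\textbf{GROUP CONNECTIVITY OF\\
4-EDGE-CONNECTED SIGNED GRAPHS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flows with a prescribed boundary on signed graphs and prove that
every $4$-edge-connected $2$-unbalanced signed graph is $\Z_5$-connected.
This settles the case left open by Li, Luo, Ma, and Zhang, and shows that
the theorem of Jaeger, Linial, Payan, and Tarsi on $4$-edge-connected
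graphs extends to signed graphs with no exceptional group. The result
follows from a theorem in which each edge has its own interval of
admissible values. We also determine, up to an additive constant, the
edge-connectivity that guarantees factors modulo $k$ in graphs far from
bipartite. Finally, we show that the flow number of a bridgeless signed
graph exceeds its circular flow number by less than~$3$.

\vskip8pt\noindent{\bf Keywords:} signed graph; group connectivity;
nowhere-zero flow; circular flow; factor
\end{abstract}

\section{Introduction}

Group connectivity is the non-homogeneous counterpart of a nowhere-zero
flow. One prescribes the net outflow at every vertex and asks for an
assignment of nonzero elements of an abelian group $A$ to the edges which
realises it. A graph in which this can be done for every admissible
prescription is called $A$-connected. The notion is due to Jaeger, Linial,
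Payan, and Tarsi \cite{JLPT}, who proved in 1992 that $4$-edge-connected
graphs are $A$-connected whenever $|A|\ge 4$, and that $3$-edge-connected
graphs are $A$-connected whenever $|A|\ge 6$. Its importance comes from the
fact that an $A$-connected subgraph can be contracted without affecting the
existence of a nowhere-zero $A$-flow.

Flows on signed graphs, studied systematically since the work of Bouchet
\cite{Bouchet}, involve an additional difficulty. A value sent around an
unbalanced circuit does not close up, but leaves twice that value as a
surplus at one vertex. M\'a\v cajov\'a and \v Skoviera \cite{MS} showed that
on eulerian graphs this difficulty amounts to a single parity, and that the
parity can be dealt with as soon as there are two edge-disjoint unbalanced
circuits. In general, some lower bound on the amount of imbalance is
indispensable. The natural assumption is that the graph is
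\textit{$2$-unbalanced}: it is unbalanced and stays so after the removal of
any one edge.

In 2018, Li, Luo, Ma, and Zhang \cite{LLMZ} extended group connectivity to
signed graphs. They proved that a $4$-edge-connected $2$-unbalanced signed
graph is $A$-connected if $|A|=4$ or $|A|\ge 6$. One group thus remained
unaccounted for.

\begin{mainproblem}
Is every $4$-edge-connected $2$-unbalanced signed graph $\Z_5$-connected?
\end{mainproblem}

Later progress has not covered this group. Brewer Castano, McDonald, and
Nurse \cite{BMN} lowered the edge-connectivity to $3$, but only for
$|A|\ge 6$ and $|A|\ne 7$. The $4$-flow theorem of Raspaud and Zhu
\cite{RZ} gives a nowhere-zero $\Z_5$-flow on the graphs in question, that
is, it treats the zero boundary alone. A related problem concerns
all-negative graphs, where an assignment of zeros and ones with a given
boundary is a factor with given degrees modulo $k$. For odd $k\ge 5$,
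Thomassen, Wu, and Zhang \cite{TWZ} proved that all such factors exist in
$(6k-7)$-edge-connected graphs of bipartite index at least $k-1$.

We answer the problem in the affirmative. The answer is part~(b) of the
following theorem; the terminology is explained in Section~2.

\begin{maintheorem}
Let $k\ge 2$ and $\lambda\ge 2$ be integers.
\begin{itemize}
\item[{\rm (a)}] Let $G$ be an oriented signed graph which is
$\lambda$-edge-connected and $\lambda/2$-unbalanced. For each edge $e$ let
$I_e$ be a finite set of at least $(2k+2)/\lambda+1$ consecutive integers.
Then for every $\Z_k$-boundary $\beta$ there is a mapping
$f\colon E(G)\to\Z$ such that $f(e)\in I_e$ for each $e$ and
$\partial f\equiv\beta\pmod k$.

\item[{\rm (b)}] Every $4$-edge-connected $2$-unbalanced signed graph is
$\Z_5$-connected. Hence it is $A$-connected for every finite abelian group
$A$ of order at least~$4$.

\item[{\rm (c)}] Let $G$ be a $(2k+2)$-edge-connected graph of bipartite
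index at least $k+1$. Then for every $\Z_k$-boundary $\beta$ the graph $G$
has a spanning subgraph in which each vertex $v$ has valency $\beta(v)$
modulo~$k$.
\end{itemize}
\end{maintheorem}

In the proof, as in \cite{MS}, unbalanced circuits absorb any
surplus up to a parity, and this parity is treated separately.
We first ignore the parity and use the unbalanced circuits to solve the
problem over the real numbers, keeping each value away from the ends of its
interval. The room so gained is then spent on the parity.

Both steps adapt existing tools. The first is a signed version of the
small-correction lemma which Jafari proved for unsigned graphs by the
lattice-coset method of Alon, Buci\'c, and Davies; we follow its
presentation by Naserasr \cite{Naserasr}. (The flows on signed graphs
considered in \cite{Naserasr} are mono-directed, and differ from ours.) The
second is a form of the theorem of Edmonds and Johnson \cite{EJ} on
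bidirected graphs. Matching theory has recently been used to turn
$\Z_6$-flows on signed graphs into integer flows by Nurse \cite{Nurse} and
by Echeverr\'ia and Henderschedt \cite{EH}. We prove both steps in the form
required here.

The paper is arranged as follows. Section~2 contains the definitions and
two basic lemmas. Real-valued solutions are constructed in Section~3 and
rounded in Section~4. In Section~5 we prove Main Theorem and discuss its
limits. The last section applies the rounding to circular flows.

\medskip

A few conventions will be in force throughout. Graphs are finite, with
loops and parallel edges permitted. We write $V$ and $E$ for the vertex set
and the edge set of the graph under consideration. For $X\subseteq V$, the
set of edges with exactly one end in $X$ is $\delta(X)$. A graph is
$\lambda$-edge-connected if $|\delta(X)|\ge\lambda$ whenever
$\emptyset\ne X\ne V$. If $g$ is a function and $S$ is a subset of its
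domain, then $g(S)$ stands for the sum of the values of $g$ on~$S$.

\section{Signed graphs and boundaries}

In a \textit{signed graph} every edge is declared positive or negative. A
circuit is \textit{unbalanced} if it has an odd number of negative edges,
and a graph is \textit{unbalanced} if it contains such a circuit; otherwise
it is \textit{balanced}. For a positive real number $t$ we call $G$
\textit{$t$-unbalanced} if $G-F$ is unbalanced for every set $F$ of fewer
than $t$ edges. The \textit{bipartite index} of a graph is the least number
of edges whose removal makes it bipartite. Thus an all-negative graph is
$t$-unbalanced precisely when its bipartite index is at least~$t$.

An \textit{orientation} directs each half-edge either out of or into its
end-vertex. The two halves of a positive edge are of different kinds, and
those of a negative edge are of the same kind. A negative edge with both
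halves directed out of their end-vertices is \textit{extroverted}. Let $f$
be a mapping from $E$ to an abelian group $A$. Its \textit{boundary}
$\partial f$ assigns to a vertex $v$ the sum of values on the half-edges
directed out of $v$ minus the sum of values on those directed into~$v$. If
$\partial f=0$, then $f$ is a \textit{flow}. Reversing both halves of an
edge and negating its value leaves the boundary unchanged.
\textit{Switching} at $v$ reverses all the half-edges at $v$, with the
corresponding change of signs; it negates $\partial f(v)$ and preserves the
balance of every circuit.

The following lemma describes the parity with which we have to contend.

\begin{lemma}\label{lemma:parity}
For every $f\colon E\to A$ we have $\partial f(V)\in 2A$. If $A=\Z$, then
$\partial f(X)\equiv f(\delta(X))\pmod 2$ for every $X\subseteq V$.
\end{lemma}

\begin{proof}
An edge $e$ with both ends in $X$ contributes $0$ or $\pm2f(e)$ to
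$\partial f(X)$, and an edge of $\delta(X)$ contributes $\pm f(e)$.
\end{proof}

Accordingly, a mapping $\beta\colon V\to A$ is called an
\textit{$A$-boundary} if $\beta(V)\in 2A$. Following \cite{LLMZ}, a
$2$-unbalanced signed graph is \textit{$A$-connected} if every $A$-boundary
equals $\partial f$ for some $f\colon E\to A-\{0\}$. This property does not
depend on the orientation and is preserved by switching.

For an edge $e$ let $m_e\in\Z^V$ be the boundary of the mapping which takes
value $1$ on $e$ and $0$ elsewhere, regarded as a column vector. Then
$\partial f=\sum_e f(e)m_e$. The entries of $m_e$ sum to $0$ if $e$ is
positive and to $\pm2$ if $e$ is negative. The next lemma is well known
\cite{Zaslavsky}; it says that one unbalanced circuit enables a connected
graph to absorb an arbitrary real surplus.

\begin{lemma}\label{lemma:rank}
Let $F\subseteq E$, and let $c(F)$ be the number of balanced components of
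the spanning subgraph with edge set $F$. Then the vectors $m_e$ with
$e\in F$ span a subspace of $\R^V$ of dimension $|V|-c(F)$.
\end{lemma}

\begin{proof}
We may treat the components one at a time. Switching does not affect the
dimension, so we may assume that a spanning tree of the given component $K$
is all-positive. The vectors of its edges span the space of all vectors on
$V(K)$ with zero sum. If $K$ is balanced, then all its edges are positive
and they span nothing more. Otherwise $K$ has a negative edge, whose vector
has a nonzero sum.
\end{proof}

A set $B\subseteq E$ is a \textit{base} if the vectors $m_e$ with $e\in B$
form a basis of $\R^V$. By Lemma~\ref{lemma:rank}, every connected
unbalanced graph has a base, and each component of a base contains an
unbalanced circuit.

\section{Real-valued solutions}

In this section $G$ is an oriented signed graph which is
$\lambda$-edge-connected and $\lambda/2$-unbalanced. Let $\Lambda$ denote
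the lattice of all vectors of $\Z^V$ whose entries have an even sum; note
that $m_e\in\Lambda$ for each edge $e$. We are going to show that, modulo
$\Lambda$, every real vector is the boundary of a mapping with small
values.

The first lemma is the only place where the amount of imbalance is used.

\begin{lemma}\label{lemma:base}
For every nonnegative function $\theta\colon E\to\R$ there is a base $B$
with $\theta(B)\le(2/\lambda)\,\theta(E)$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:comp}
c(E-F)\le 2|F|/\lambda\qquad\text{for every }F\subseteq E.
\end{equation}
If $G-F$ is disconnected, then at least $\lambda$ edges of $F$ leave each
of its components, and an edge leaves at most two components. If $G-F$ is
connected, then either $c(E-F)=0$, or $c(E-F)=1$ and $|F|\ge\lambda/2$.
This proves (\ref{eq:comp}).

Now scan the edges in a nondecreasing order of $\theta$, and select an edge
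whenever its vector is linearly independent of those selected earlier. The
result is a base $B$. For $t\ge0$ let $F_t$ be the set of edges with
$\theta(e)>t$. The vectors of $B-F_t$ form a basis of the space spanned by
the vectors of $E-F_t$, so $|B\cap F_t|=c(E-F_t)$ by
Lemma~\ref{lemma:rank}. From (\ref{eq:comp}) we obtain
\[
\theta(B)=\int_0^\infty|B\cap F_t|\,dt
\le\frac2\lambda\int_0^\infty|F_t|\,dt=\frac2\lambda\,\theta(E).
\qedhere
\]
\end{proof}

Given positive weights $\gamma_e$ on the edges, set
\[
L=\sum_{e\in E}\gamma_e\,m_em_e\T
\qquad\text{and}\qquad
p_e=\gamma_e\,m_e\T L\inv m_e .
\]
The matrix $L$ is positive definite because the vectors $m_e$ span $\R^V$.

\begin{lemma}\label{lemma:weights}
For every $\eta>0$ the weights can be chosen so that
$p_e\le 2/\lambda+\eta$ for each edge $e$.
\end{lemma}

\begin{proof}
For a nonnegative function $\theta\colon E\to\R$ take
$\gamma_e=\exp(-\theta(e))$ and define
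\[
\Psi(\theta)=\log\det L+(2/\lambda+\eta)\,\theta(E).
\]
By the Cauchy--Binet formula,
\[
\det L=\sum_B(\det M_B)^2\exp(-\theta(B)),
\]
where $B$ runs over all bases and $M_B$ is the matrix with columns $m_e$,
$e\in B$. Each $\det M_B$ is a nonzero integer. Retaining only the base
provided by Lemma~\ref{lemma:base}, we get $\Psi(\theta)\ge\eta\,\theta(E)$.
Hence $\Psi$ attains its minimum on the set of nonnegative functions. At a
point of minimum every coordinate can be increased, so all partial
derivatives are nonnegative there. The derivative of $\log\det L$ with
respect to $\gamma_e$ is $m_e\T L\inv m_e$. The derivative of $\Psi$ with
respect to $\theta(e)$ is therefore $2/\lambda+\eta-p_e$, and the lemma
follows.
\end{proof}

We can now prove the result announced above.

\begin{theorem}\label{thm:real}
For every $a\in\R^V$ there is a mapping $h\colon E\to\R$ such that
$\partial h\in a+\Lambda$ and $|h(e)|\le1/\lambda$ for each edge $e$.
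\end{theorem}

\begin{proof}
Fix $\eta>0$ and take the weights from Lemma~\ref{lemma:weights}. The
quadratic form $Q(w)=w\T L\inv w$ is positive definite, so it attains its
minimum on $a+\Lambda$ at some vector $w$. Define
\[
h(e)=\gamma_e\,m_e\T L\inv w .
\]
Then $\partial h=\sum_e h(e)m_e=LL\inv w=w$. For each edge $e$ both $w+m_e$
and $w-m_e$ belong to $a+\Lambda$, and hence
\[
0\le Q(w\pm m_e)-Q(w)=\pm2\,m_e\T L\inv w+m_e\T L\inv m_e .
\]
After multiplying by $\gamma_e$ we see that
$|h(e)|\le p_e/2\le1/\lambda+\eta/2$.

It remains to let $\eta$ tend to zero. The mappings so obtained are bounded
and thus have a convergent subsequence. Since $a+\Lambda$ is closed, its
limit has both required properties.
\end{proof}

\section{Parity and rounding}

On an unsigned graph, a real-valued mapping with an integer boundary can be
rounded to an integer-valued mapping with the same boundary. On a signed
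graph this may be prevented by Lemma~\ref{lemma:parity}. The aim of this
section is to show that there is no other obstacle. We use the following
theorem, valid for loopless graphs with parallel edges.

\begin{theorem}\label{thm:tutte} {\rm (Tutte \cite{Tutte})}
Let $H$ be a graph and let $b$ be a nonnegative integer function on its
vertices. Then $H$ has a spanning subgraph in which each vertex $v$ has
valency $b(v)$ if and only if, for all disjoint vertex sets $S$ and $T$,
\begin{equation}\label{eq:tutte}
b(S)-b(T)+\sum_{v\in T}\deg_{H-S}(v)\ge q(S,T).
\end{equation}
Here $q(S,T)$ is the number of components $K$ of $H-(S\cup T)$ for which
$b(V(K))$ plus the number of edges between $K$ and $T$ is odd.
\end{theorem}

Let $G$ be an oriented signed graph with integer bounds $l(e)\le u(e)$ on
its edges, and let $b\colon V\to\Z$. A \textit{corner} of a set
$X\subseteq V$ is a function $z$ on $\delta(X)$ with
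$z(e)\in\{l(e),u(e)\}$ for each $e$. The corner is \textit{odd} if
$b(X)+z(\delta(X))$ is odd. By Lemma~\ref{lemma:parity}, no integer-valued
mapping with boundary $b$ agrees with an odd corner on $\delta(X)$. Observe
that $V$ has just one corner, the empty function, and that it is odd
exactly when $b(V)$ is odd.

\begin{theorem}\label{thm:round}
Let $x\colon E\to\R$ satisfy $l\le x\le u$ and $\partial x=b$. Assume that
\begin{equation}\label{eq:corner}
\sum_{e\in\delta(X)}|x(e)-z(e)|\ge1
\end{equation}
for every $X\subseteq V$ and every odd corner $z$ of $X$. Then there is a
mapping $f\colon E\to\Z$ with $l\le f\le u$ and $\partial f=b$.
\end{theorem}

\begin{proof}
We begin by simplifying the graph. To \textit{subdivide} an edge $e$ means
to replace it with two edges $e'$ and $e''$ meeting at a new vertex $w$.
The two original half-edges keep their directions, one of the new
half-edges is directed into $w$, and the other is directed out of $w$. Both
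new edges inherit the bounds of $e$ and the value $x(e)$, and we put
$b(w)=0$. A mapping with boundary $b$ must give $e'$ and $e''$ the same
value, so the conclusion of the theorem is not affected.

\medskip\noindent
Claim 1. \textit{Subdivision preserves the assumption
{\rm(\ref{eq:corner})}.}

\medskip\noindent
Proof of Claim 1. Let $z$ be an odd corner of a set $X'$ in the subdivided
graph, and let $X=X'-\{w\}$. Suppose that both $e'$ and $e''$ lie in
$\delta(X')$ and that $z(e')\ne z(e'')$. Then these two edges alone
contribute $u(e)-l(e)\ge1$ to the sum in (\ref{eq:corner}).

In the remaining cases $z$ gives rise to a corner of $X$ in $G$. If exactly
one of $e'$ and $e''$ lies in $\delta(X')$, then $e\in\delta(X)$ and we
transfer the value of that edge to $e$. If both or neither lie in
$\delta(X')$, then $e\notin\delta(X)$ and we discard them. The resulting
corner is odd, and its sum in (\ref{eq:corner}) is not greater than that
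of~$z$. Claim~1 is proved.

\medskip

Subdividing a loop produces two edges that are not loops, and a positive
edge can be subdivided into two negative edges. By Claim~1 we may therefore
assume that $G$ is loopless and all-negative. We may also assume that every
edge is extroverted, since reversing $e$ merely replaces $x(e)$, $l(e)$,
and $u(e)$ with $-x(e)$, $-u(e)$, and $-l(e)$, respectively. Finally, we
subtract $l$ from $x$ and from both bounds, and $\partial l$ from $b$. By
Lemma~\ref{lemma:parity}, this does not change the parity of any corner.

Now $l=0$, and $b(v)$ is the sum of the values of $x$ on the edges incident
with $v$. Let $H$ be the graph obtained by replacing each edge $e$ with
$u(e)$ parallel copies. The required mapping $f$ corresponds to a spanning
subgraph of $H$ with valencies $b$, so it suffices to verify
(\ref{eq:tutte}).

Let $S$ and $T$ be disjoint vertex sets and let $R=V-(S\cup T)$. We express
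the left-hand side of (\ref{eq:tutte}) as a sum over the edges $e$ of $G$.
The contribution of $e$ is
\begin{itemize}
\item $2x(e)$ if both its ends are in $S$, and $2(u(e)-x(e))$ if both are
in $T$;
\item $x(e)$ if it joins $R$ to $S$, and $u(e)-x(e)$ if it joins $R$ to
$T$;
\item zero otherwise.
\end{itemize}
All the contributions are nonnegative. Let $X$ be the vertex set of a
component counted by $q(S,T)$. Set $z(e)=u(e)$ on the edges between $X$ and
$T$, and $z(e)=0$ on the other edges of $\delta(X)$. Then $z$ is an odd
corner of $X$. An edge between $X$ and $R-X$ has $u(e)=x(e)=0$, so
(\ref{eq:corner}) says that the edges between $X$ and $S\cup T$ contribute
at least $1$ in total. These sets of edges are disjoint for distinct
components. Thus (\ref{eq:tutte}) holds, and the proof is complete.
\end{proof}

\section{Group connectivity and factors}

We now combine the results of the two preceding sections.

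\begin{proof}[Proof of Main Theorem]
(a) Choose $b_0\colon V\to\Z$ with $b_0\equiv\beta\pmod k$ and $b_0(V)$
even. If $k$ is even, any representatives will do, because $\beta$ is a
$\Z_k$-boundary. If $k$ is odd, we add $k$ at one vertex when necessary.

Let $l(e)$ and $u(e)$ be the least and the greatest element of $I_e$, and
let $g(e)=(l(e)+u(e))/2$. By our assumption, $g(e)$ is at distance at least
$(k+1)/\lambda$ from both $l(e)$ and $u(e)$. Apply Theorem~\ref{thm:real}
to $a=(b_0-\partial g)/k$, and let $h$ be the resulting mapping. Put
\[
x=g+kh\qquad\text{and}\qquad b=\partial x .
\]
Then $b\in b_0+k\Lambda$. It follows that $b$ is an integer vector, that
$b\equiv\beta\pmod k$, and that $b(V)$ is even. Furthermore,
$|x(e)-g(e)|\le k/\lambda$, so
\[
l(e)+1/\lambda\le x(e)\le u(e)-1/\lambda
\]
for each edge $e$.

Consider an odd corner of a set $X$. Since $b(V)$ is even, $X$ is neither
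$V$ nor the empty set. Therefore $\delta(X)$ has at least $\lambda$ edges,
each of which contributes at least $1/\lambda$ to the sum in
(\ref{eq:corner}). Theorem~\ref{thm:round} now provides the required
mapping $f$.

\medskip

(b) Apply (a) with $k=5$, $\lambda=4$, and $I_e=\{1,2,3,4\}$. This is
possible because $(2k+2)/\lambda+1=4$. The reduction of $f$ modulo $5$ is
nowhere zero and has boundary $\beta$, so the graph is $\Z_5$-connected.
The groups of order $4$ and of order at least $6$ are covered by the
theorem of Li, Luo, Ma, and Zhang \cite{LLMZ} quoted in the introduction.

\medskip

(c) Make every edge negative and extroverted, and apply (a) with
$\lambda=2k+2$ and $I_e=\{0,1\}$. The edges with $f(e)=1$ form the required
subgraph.
\end{proof}

The assumption on imbalance in part~(b) cannot be dropped. If $G$ is
unbalanced and $G-e$ is connected and balanced, then after switching $e$ is
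the only negative edge. Summing the boundary over all vertices shows that
every $\Z_5$-flow vanishes on $e$. Our next result shows that the
edge-connectivity in part~(c) cannot be lowered by more than~$4$.

\begin{proposition}
For every $k\ge3$ there are $(2k-3)$-edge-connected graphs of arbitrarily
large bipartite index for which the conclusion of part~{\rm(c)} fails.
\end{proposition}

\begin{proof}
Let $d=2k-3$. Take the complete bipartite graph with parts $U$ and $W$ of
size $d$, and identify a vertex $v\in U$ with a vertex of a large complete
graph. Prescribe the residue $k-1$ on $U-\{v\}$ and the residue $k-2$ on
$W$, and extend this to a $\Z_k$-boundary. The vertices of $U-\{v\}$ and
$W$ have valency $d<2k-2$, so in the desired subgraph their valencies must
be exactly $k-1$ and $k-2$, respectively. Counting the edges between $U$
and $W$ gives $(k-1)(d-1)\le(k-2)d$, that is, $d\le k-1$. This is false for
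$k\ge3$.
\end{proof}

Our argument does not settle the group $\Z_7$ excluded in \cite{BMN}. For
$k=7$ and $\lambda=3$ the real solution is only guaranteed to be at
distance $1/6$ from the bounds, which is not enough for (\ref{eq:corner})
on cuts with fewer than six edges.

\section{Integer and circular flows}

In this final section we apply Theorem~\ref{thm:round} to the zero
boundary. A \textit{circular $r$-flow} is a real-valued flow $x$ with
$1\le|x(e)|\le r-1$ on each edge. If $r$ and all the values are integers,
it is a \textit{nowhere-zero $r$-flow}. For a signed graph $G$ admitting
such flows, the least possible values of $r$ are its \textit{circular flow
number} $\Phi_c(G)$ and its \textit{flow number} $\Phi(G)$, respectively.

Raspaud and Zhu \cite{RZ} proved that
$\Phi(G)\le2\lceil\Phi_c(G)\rceil-1$, and M\'a\v cajov\'a and Steffen
\cite{MSt} showed that $\Phi(G)-\Phi_c(G)$ can be arbitrarily close to $3$.
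For bridgeless graphs we replace the factor $2$ with $4/3$. The closest
earlier result known to us concerns modular rather than circular flows: by
a theorem of Han, Li, Lu, and Luo quoted in \cite{EH}, a bridgeless signed
graph with a nowhere-zero $\Z_5$-flow has a nowhere-zero $7$-flow.

\begin{theorem}\label{thm:circular}
Let $G$ be a bridgeless signed graph with a circular $r$-flow, and let $k$
be an integer. If $k\ge(4r+1)/3$, or if $k$ is even and $k\ge4r/3$, then
$G$ has a nowhere-zero $k$-flow.
\end{theorem}

\begin{proof}
Orient $G$ so that the circular $r$-flow has positive values, and let $x$
be this flow multiplied by $4/3$. Take $b=0$, $l=1$, and $u=k-1$. For each
edge $e$ we have
\[
x(e)-l(e)\ge\frac13
\qquad\text{and}\qquad
u(e)-x(e)\ge k-\frac{4r}3+\frac13 .
\]
The last expression is at least $1/3$, and it is at least $2/3$ if $k$ is
odd.

Let $z$ be an odd corner of a set $X$. Then $\delta(X)$ is nonempty and,
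since there are no bridges, it has at least two edges. If it has three or
more, (\ref{eq:corner}) is immediate. If it has two, then the values of $z$
have different parities. They must be $1$ and $k-1$ with $k$ odd, and the
sum in (\ref{eq:corner}) is at least $1/3+2/3$. The result now follows from
Theorem~\ref{thm:round}.
\end{proof}

\begin{corollary}
Let $G$ be a bridgeless signed graph admitting a nowhere-zero integer flow.
\begin{itemize}
\item[{\rm (a)}] If $\Phi_c(G)\le9/2$, then $G$ has a nowhere-zero
$6$-flow.
\item[{\rm (b)}] $\Phi(G)-\Phi_c(G)<3$.
\end{itemize}
\end{corollary}

\begin{proof}
Part~(a) is the case $k=6$ of Theorem~\ref{thm:circular}. For (b) let
$r=\Phi_c(G)$. If $r\le5$, then
$\Phi(G)\le\lceil(4r+1)/3\rceil<(4r+4)/3\le r+3$. If $r>5$, we use the
theorem of Echeverr\'ia and Henderschedt \cite{EH} that every signed graph
with a nowhere-zero integer flow has a nowhere-zero $8$-flow.
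\end{proof}

Part~(a) confirms Bouchet's $6$-flow conjecture \cite{Bouchet} for the
graphs concerned. We have not been able to extend part~(b) to graphs with
bridges, where an integer flow is forced to take an even value on every
bridge.

\end{document}
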